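# Exceptional Points and a Critical End Point in the Non-Hermitian Kondo Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-body loss gives the Kondo model a complex exchange coupling, and its Bethe-ansatz solution changes form on a critical line in the coupling plane. Whether the Hamiltonian is diagonalizable there has remained open. We prove that for $N$ fermions it has a chain of exceptional points, at explicit couplings that approach the line as $(\ln N)/N$ and accumulate along all of it. At zero field they lie in the one-spinon spectrum, while the singlet ground state crosses the line analytically. For a magnetized Fermi sea, the last point of the chain involves the sea itself. These proofs do not use the string hypothesis. From the thermodynamic Bethe ansatz we then obtain the phase diagram in a magnetic field. The two critical dissipation strengths known at zero field mark the ends of a single first-order line, which terminates at $h_c=\sqrt{2\pi/e}\,T_K$ with a pole in the susceptibility.

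---

At an exceptional point (EP) of a non-Hermitian Hamiltonian, two eigenvalues and their eigenvectors merge. Such points are well understood for a single particle. They are much harder to locate in an interacting system of macroscopically many particles.

The Kondo model with complex exchange is a natural test case. Nakagawa, Kawakami, and Ueda [1] derived it for lossy alkaline-earth atoms and found a critical line, $\alpha=\pi/2$ in the notation below. Their thermodynamic-limit solution fails on this line, and they suggested that an EP might be responsible. Kattel *et al.* [2] showed that a bound mode appears beyond the line and that the singlet energy continues analytically. The real part of the bound-mode energy changes sign only at $\alpha=\pi$. First-order walls at complex coupling had also been found for Kondo line defects [3]. Later work treats the model by the numerical renormalization group [4] and extends it to several channels and to $\mathcal{PT}$ symmetry [5,6]. To our knowledge, no EP of the model has been located, and its phase diagram is known only at zero field.

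In this Letter, we settle the question raised in Ref. [1]. The critical line is an accumulation set of EPs of excited states, and the zero-field ground state has no branch point on it. We then show that a magnetic field brings an EP down to the Fermi level, where it ends a first-order line connecting $\alpha=\pi$ to $\alpha=\pi/2$.

The closest precedent is a single particle on a chain with one absorbing site, where EPs accompany the birth of a bound state [7]. Jordan blocks in an integrable impurity model have also been produced by a nondiagonalizable twist [8], which is a different mechanism. We use the nonlinear integral equations of Refs. [10], put on a rigorous footing for real parameters in Ref. [11], and the view of energy levels as sheets of one function [12].

*Setup.*— Consider $N$ spin-1/2 fermions with linear dispersion on a ring of length $L$, coupled to a spin-1/2 impurity by a complex exchange $J$. We use the integrable regularization of Refs. [1,9]. With $\rho_0$ the density of states, put

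$$D=N/L,\qquad z=-\cot(\pi\rho_0J),\qquad w=z-i/2 .$$

Thus $z$ is the parameter $1/g$ of Ref. [1], and the critical line is $\operatorname{Im}w=0$. Conjugating $z$ conjugates the spectrum, so it suffices to study $\operatorname{Im}z\ge0$. The weak-coupling invariants are [2]

$$T_K=2De^{-\pi\operatorname{Re}z},\qquad \alpha=\pi\operatorname{Im}z .$$

Periodic boundary conditions reduce the problem to a matrix acting on $N+1$ spins,

$$U(z)=C\,\frac{z+iP}{z+i}.$$

Here $P$ exchanges the impurity with one conduction spin and $C$ permutes the conduction spins cyclically. In each charge sector the Hamiltonian acts on the spin amplitudes as $-iD\ln U$ plus a constant. A Jordan block of $U$ is therefore a Jordan block of the Hamiltonian. We call $z_*$ an EP if two eigenvalues have a square-root branch point there and $U(z_*)$ has a Jordan block at their common value.

Let $\theta_n(u)=2\arctan(2u/n)$ and $a_n=\theta_n'/2\pi$. The Bethe equations of Ref. [1], with the sign of the rapidities reversed, are

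$$e^{iZ(\lambda_j)}=(-1)^{N+M},\qquad Z(u)=N\theta_1(u)+\theta_1(u-z)-\sum_{l=1}^M\theta_2(u-\lambda_l).\tag{1}$$

The eigenvalue of $U$ is $e^{i\mathcal E}$ with $\mathcal E=\sum_j[\theta_1(\lambda_j)-\pi]$, and the energy is $E=D\mathcal E+\text{const}$. We also need

$$\operatorname{gd}u=2\arctan e^{u}-\frac\pi2,\qquad s(u)=\frac1{2\cosh\pi u},\qquad R=s*a_1,\qquad \chi(u)=2\pi\!\int_0^u\! R .$$

*Exceptional points.*— For $N=2M$, the sector studied in Ref. [1], real roots can take the values $Z=\pi(2n-M)$ with $n=0,\dots,M$. Let $|n\rangle$ be the one-spinon state in which the $n$th value is vacant. Define $x_n$ and $\nu_n$ by

$$N\operatorname{gd}(\pi x_n)=\pi(2n+1-M),\qquad \nu_n=\pi N/\cosh\pi x_n .$$

**Theorem 1 (zero field).** *Fix $X>0$ and let $N$ be sufficiently large.*

*(a) For odd $N$ and $M=(N+1)/2$, the singlet ground-state level extends to a holomorphic eigenvalue on $|\operatorname{Re}z|<X$, $|\operatorname{Im}z|<3/4$. There $\mathcal E=\chi(z)-\pi M+O(N^{-3/4})$.*

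*(b) For $N=2M$ and every $n$ with $|x_n|\le X$, the levels $|n\rangle$ and $|n+1\rangle$, continued upward from $z=x_n$, meet at an EP*

$$z_n=x_n+\frac i2+\frac{i}{\nu_n}\Big(1+\ln\frac{2\nu_n}{\pi}\Big)+o(1/N).\tag{2}$$

*As $z\to z_n$, their splitting obeys $(E_+-E_-)^2\sim 8i\nu_nL^{-2}[1+o(1)]\,(z-z_n)$.*

Part (a) is the finite-size counterpart of the analytic continuation noticed in Ref. [2]. In part (b), the $x_n$ are spaced by $O(1/N)$, so the EPs accumulate at every point of the critical line.

At weak coupling, Eq. (2) takes a universal form. An EP occurs whenever the spinon energy $2D\arctan e^{-\pi\operatorname{Re}z}\simeq T_K$ is an odd multiple of $\pi/L$ and

$$\alpha\simeq\frac\pi2+\frac{1+\ln(2LT_K)}{LT_K},\qquad LT_K\gg1 .$$

The mechanism is visible in the quantization condition for the spinon rapidity $\eta$, derived in the Supplemental Material:

$$\tanh\frac{\pi(\eta-w)}2=i(-1)^Me^{\,iN\operatorname{gd}(\pi\eta)+o(1)} .$$

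Near the critical line, the zero of the left side moves into the ladder of levels. Locally the condition becomes Lambert's equation $\zeta e^\zeta=\text{const}$, whose branch point is the EP. The singlet depends symmetrically on all the solutions and is unaffected when two of them are exchanged.

This suggests that a Fermi sea does become exceptional when $w$ reaches its edge. Fix $A<B$ and define the root density $\sigma$ by

$$\sigma+K\sigma=a_1,\qquad (Kf)(u)=\int_A^Ba_2(u-v)f(v)\,dv .$$

Take $M=N\int_A^B\sigma+O(1)$. Consider $M+1$ consecutive quantum numbers spanning $[A,B]$, and let $|n\rangle$ again have the $n$th one vacant. The lowest of these states is the filled sea $|M\rangle$.

**Theorem 2 (magnetized sea).** *Let $N$ be sufficiently large. For every $0\le n<M$, the levels $|n\rangle$ and $|n+1\rangle$ meet at an EP*

$$z_n=x_n+\frac i2+\frac{i\ln N}{2\pi N\sigma(x_n)}+O(1/N),\qquad \int_A^{x_n}\!\sigma=\frac{n+1/2}{M}\int_A^B\!\sigma .$$

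*In particular, the filled sea has an EP that tends to $z=B+i/2$. For $\operatorname{Re}z$ in a compact subset of $(A,B)$, the filled sea instead continues holomorphically to an $N$-independent distance beyond the critical line.*

A magnetic field fixes the Fermi point $B$. The other end $A$ is an auxiliary cutoff on spin modes at the bottom of the band. The usual sea corresponds to $A\to-\infty$.

*Phase diagram in a magnetic field.*— We now add $-hS^z_{\rm tot}$ with $h>0$ and take the scaling limit. This section uses the standard thermodynamic Bethe ansatz (TBA) [9], including its string hypothesis. Up to a field-independent analytic factor, the impurity partition function at real $z$ is

$$\mathcal Z=\exp\int d\lambda\;s(\lambda-z)\ln\big[1+e^{\varepsilon_T(\lambda)/T}\big].\tag{3}$$

The dressed energy $\varepsilon_T$ does not depend on $z$. As $T\to0$ it tends to the solution of

$$\varepsilon(\lambda)=\frac h2-2De^{-\pi\lambda}+\int_B^\infty R(\lambda-\mu)\varepsilon(\mu)\,d\mu,\qquad\varepsilon(B)=0.\tag{4}$$

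The partition function is holomorphic in the coupling. At $\alpha=\pi/2$ a pole of $s$ crosses the contour at $\lambda=w$. For $\pi/2<\alpha<3\pi/2$, its residue multiplies the right side of Eq. (3) by $1+e^{\varepsilon_T(w)/T}$. Such two-term structures are familiar from Refs. [3,13]. At $T\to0$, two energies therefore compete:

$$E_{\rm occ}=-\int_B^\infty s(\lambda-z)\varepsilon(\lambda)\,d\lambda,\qquad E_{\rm emp}=E_{\rm occ}-\varepsilon(w).\tag{5}$$

They describe the bound mode being occupied or empty. The ground state, defined by the smaller real part, changes where $\operatorname{Re}\varepsilon(w)=0$.

The Wiener–Hopf solution of Eq. (4) gives

$$\varepsilon(w)=h\,\Phi(x+iy),\qquad x=\frac1\pi\ln\frac h{h_c},\qquad y=\frac\alpha\pi-\frac12,\qquad h_c=\sqrt{\frac{2\pi}e}\;T_K,$$

with the explicit function $\Phi$ of Eq. (S9). Its analysis in the Supplemental Material yields three regimes.

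- For $\alpha<\pi/2$, there is no singularity at any field.
- For $\pi/2<\alpha<\pi$, there is exactly one critical field $h_*(\alpha)<2T_K\sin\alpha$. The bound mode is occupied below it and empty above it.
- For $\pi\le\alpha<3\pi/2$, the bound mode is empty at every $h>0$.

The line $h_*(\alpha)$ runs from $(\alpha,h)=(\pi,0)$, where $h_*\simeq2T_K\sin\alpha$, to $(\pi/2,h_c)$. Across it, the real part of the impurity magnetization $m=-\partial E/\partial h$ jumps by $\operatorname{Re}\Phi'/\pi>0$. The jump tends to $1/2$ at the first end and to $1/\sqrt2$ at the second.

The second end is the point $w=B$, where Theorem 2 places the EP of the sea. There the pole of $s$ meets the end of the integration range in Eq. (5), so $m$ diverges logarithmically and

$$\frac{\partial m}{\partial h}\simeq\frac{i}{2\sqrt2\,\pi}\;\frac1{h_c-h-ih_c(\alpha-\pi/2)} .\tag{6}$$

The same singularity, located at imaginary field, limits the convergence of the known low-field series of the Hermitian model [9].

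*Discussion and conclusion.*— The line $\alpha=\pi/2$ is a singularity of the excitation spectrum, marked by a dense chain of EPs. It affects the ground state only at $h=h_c$. The level crossing at $\alpha=\pi$ and the line of Ref. [1] are thus two aspects of one first-order transition. Because this transition has an end point, the screened and unscreened states are connected by a path around it.

Theorems 1 and 2 concern exact eigenvalues at finite $N$. We have not proved Theorem 2 with $A=-\infty$ taken before $N\to\infty$. The phase diagram rests on the TBA, and it classifies states by the real part of the energy rather than by lifetime. The lattice study of Ref. [4] reports a weak-coupling phase boundary on the line of Ref. [1]. Our zero-field limit agrees with the level crossing of Ref. [2] instead, and we do not resolve that discrepancy. The end point (6) offers a further numerical test.

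---

# Supplemental Material

## S1. Standard facts

We use three published results.

**F1** [14]. A holomorphic map of an open ball in a complex Banach space into a smaller concentric ball has a unique fixed point. This point is the limit of the iterates, and so depends holomorphically on parameters.

**F2** [15]. For a holomorphic family of matrices, the branches issuing from a semisimple eigenvalue are differentiable at that point.

**F3** [16]. Let $z$ be real and let the $\lambda_j$ be distinct real solutions of Eq. (1). The pairing of the Bethe vector with its dual is a nonzero multiple of $\det[Z'(\lambda_j)\delta_{jl}+\theta_2'(\lambda_j-\lambda_l)]$. Since $\theta_2'$ has a positive Fourier transform, $e^{i\mathcal E}$ is an eigenvalue of $U$ whenever all $Z'(\lambda_j)>0$.

The Fourier transforms of the kernels are $\hat a_n=e^{-n|k|/2}$, $\hat s=1/(2\cosh\frac k2)$, and $\hat R=1/(1+e^{|k|})$. Hence

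$$s+a_2*s=a_1,\qquad R+a_2*R=a_2,\qquad a_1*R=a_1-s.\tag{S1}$$

The kernel $R$ is positive on the real axis and has integral $1/2$. It is holomorphic for $|\operatorname{Im}u|<1$ and decays as $u^{-2}$.

## S2. Coalescence of two levels

Let $p$ be holomorphic near a compact real interval, and real with $p'>0$ on it. Fix $\delta>0$ small enough that $\operatorname{Re}p'$ is bounded below by a positive constant within $2\delta$ of the interval. Below, $c$ and $C$ are positive constants independent of $N$, and $N$ is large.

**Lemma 1.** *Let $Y$ be holomorphic on the rectangle $x_-\le\operatorname{Re}u\le x_+$, $|\operatorname{Im}u|\le\delta$, with $Y'=Np'+O(1)$ and $\operatorname{Im}(Y-Np)=O(1)$. Suppose that, for integers $l$ and $l'$,*

$$|\operatorname{Re}Y(x_-)-2\pi l|\le\tfrac12,\qquad|\operatorname{Re}Y(x_+)-\pi(2l'+1)|\le\tfrac12 .$$

*Suppose also that $x_-+c/N\le\operatorname{Re}w\le x_+-c/N$ and $-1\le\operatorname{Im}w\le\delta/2$. Then $F(u)=u-w-e^{iY(u)}$ has $l'-l+1$ zeros in the rectangle and none on its boundary. If $l=0$ and $f$ is holomorphic near the rectangle, then*

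$$\sum_{\rm zeros}f=(l'+1)f(x_+)-\frac1{2\pi}\int_{x_-}^{x_+}\!f'\,[Y+\pi+i\ln(u-w)]\,du+O\Big(\frac{\ln^2N}N\Big).\tag{S2}$$

*The path passes above $w$, and $-\pi/2<\arg(u-w)<3\pi/2$.*

*Proof.* Put $\gamma=e^{iY}/(u-w)$. On the upper half of the boundary, $|\gamma|\le CNe^{-cN\operatorname{Im}u}$. On the lower half, $|1/\gamma|\le Ce^{-cN|\operatorname{Im}u|}$.

On each vertical side, $\operatorname{Re}(u-w)$ has a fixed sign, and $\operatorname{Re}Y$ is constant up to $o(1)$ for $|\operatorname{Im}u|\le N^{-2/3}$. Hence $|\arg(-\gamma)|\le3\pi/4$ on those segments. It follows that the principal logarithms $\ln(1-\gamma)$ above and $\ln(1-1/\gamma)$ below are continuous. Their absolute integrals are $O(N^{-1}\ln^2N)$.

Follow $\ln F$ counterclockwise from $x_-$, starting on the lower half with the branch $iY+i\pi+\ln(1-1/\gamma)$. At $x_+$ this joins the branch

$$\ln(u-w)+\ln(1-\gamma)+2\pi i(l'+1)$$

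on the upper half. On returning to $x_-$, it has gained $2\pi i(l'+1-l)$. This gives the count. Integrating $\frac1{2\pi i}\oint f\,d\ln F$ by parts gives Eq. (S2). ∎

**Lemma 2.** *Let $x$ lie in the interval and put $\nu=Np'(x)$. Let $\xi(t)=x+O(1/N)$ and $\beta(t)=O(1)$ be real on $-\frac12\le t\le\frac\delta4$, with $\nu\xi$ and $\beta$ equicontinuous in $t$ as $N$ varies. Let $\Omega$ be the union of the discs $|w-\xi(t)-it|<2/\nu$. Suppose that $Y(\eta,w)$ and $\mathcal E(\eta,w)$ are holomorphic for $|\eta-x|<2\delta$ and $w\in\Omega$, and satisfy the following conditions.*

*(i) $\partial_\eta Y=Np'+O(1)$ and $\operatorname{Im}(Y-Np)=O(1)$.*

*(ii) For $|\eta-x|\le N^{-2/3}$ and $w$ in the disc labelled $t$, with $n$ an integer,*

$$Y=2\pi n+\tfrac{3\pi}2+i\beta(t)+\nu(\eta-\xi(t))+o(1),\qquad\partial_\eta\mathcal E=-p'(x)+o(1).$$

*(iii) For real $z$, the function $G=\eta-w-e^{iY}$ has two real zeros with $|\eta-\xi(-\frac12)|<3\pi/2\nu$, and each gives an eigenvalue $e^{i\mathcal E}$ of $U$.*

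*Then these two levels meet at an EP*

$$w_*=\xi(0)+i\,[1+\ln\nu-\beta(0)]/\nu+o(1/N),$$

*and $(\mathcal E_+-\mathcal E_-)^2\sim8i\nu N^{-2}[1+o(1)](w-w_*)$ as $w\to w_*$.*

*Proof.* Apply Lemma 1 with $x_\pm=\xi(t)\pm3\pi/2\nu$, $l=n$, and $l'=n+1$. It shows that $G$ has exactly two zeros $\eta_\pm(w)$ in this rectangle. The zero-free sides move continuously with $t$, so symmetric functions of $\eta_\pm$ are holomorphic on the connected set $\Omega$.

In particular, the sum and the product of $\det[e^{i\mathcal E(\eta_\pm,w)}-U]$ are holomorphic. By (iii) they vanish on an interval of real $z$, and hence identically. Both values $e^{i\mathcal E(\eta_\pm,w)}$ are therefore eigenvalues throughout $\Omega$.

Now put $w=\xi(0)+i[1+\ln\nu-\beta(0)+\omega]/\nu$ and $\eta=w+i\zeta/\nu$. By (ii), uniformly for $|\omega|<1$ and $|\zeta+1|<1$,

$$-i\nu G\to g(\zeta,\omega)=\zeta+e^{-1-\omega-\zeta}.$$

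At $(\zeta,\omega)=(-1,0)$ we have $g=g_\zeta=0$, $g_{\zeta\zeta}=1$, and $g_\omega=-1$. The system $g=g_\zeta=0$ has Jacobian $1$ there, so its solution persists at finite $N$ as $(\zeta_*,\omega_*)=(-1,0)+o(1)$. Near this point,

$$\zeta_\pm-\zeta_*\sim\pm[1+o(1)]\sqrt{2(\omega-\omega_*)} .$$

Since $\partial_\zeta\mathcal E=-(i/N)[1+o(1)]$, the stated splitting follows. The eigenvalues are not differentiable at $w_*$, so F2 forces a Jordan block. ∎

## S3. Proof of Theorem 1

*Integral equation.* Take $|\operatorname{Re}z|,|\operatorname{Re}\eta|<X+1$, $|\operatorname{Im}z|<3/4$, and $|\operatorname{Im}\eta|<1/4$. Let $\psi$ be continuous on $|\operatorname{Im}u|\le1/3$, holomorphic inside, and zero at infinity, with the supremum norm. Define

$$Z(u)=N\operatorname{gd}(\pi u)+\operatorname{gd}\pi(u-z)+\chi(u-\eta)+\psi(u),\qquad b=(-1)^{N+M+1}e^{iZ}.\tag{S3}$$

For part (a), omit every term containing $\eta$. In both cases $b\to1$ at infinity. For complex $z$, the impurity factor is understood as

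$$e^{i\operatorname{gd}\pi(u-z)}=i\coth\tfrac\pi2(u-w).$$

On the lines $\Gamma_\pm=\mathbb R\pm i/3$, put $\Lambda_\pm=\ln(1+b^{\pm1})$. We solve

$$\psi(u)=-i\int_{\Gamma_+}\!R(u-v)\Lambda_+(v)\,dv+i\int_{\Gamma_-}\!R(u-v)\Lambda_-(v)\,dv.\tag{S4}$$

*Solvability.* Let $\Delta$ be the closed disc with diameter $[-\frac15,\frac{11}4]$. It has three properties.

1. If $|\varphi|\le1$, then $e^\varphi\in\Delta$. With $\varphi=\varphi_1+i\varphi_2$, the condition reads $e^{\varphi_1}-0.55e^{-\varphi_1}\le2.55\cos\varphi_2$. We have $\cos\varphi_2\ge(1+\varphi_1^2)/2$, and $1+x+0.36x^2\le e^x\le1+x+0.72x^2$ for $|x|\le1$. It therefore suffices that $0.825-1.55\varphi_1+0.753\varphi_1^2\ge0$, and this quadratic has negative discriminant.

2. For $\tau\ge0$, multiplication by $\exp(-\tau e^{\pm i\pi/6})$ maps $\Delta$ into itself. The flow points inward because the center, $1.275$, is less than the radius, $1.475$, times $\cos(\pi/6)$.

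3. If $b\in\Delta$, then $|\ln(1+b)-\frac12\ln3|\le\frac12\ln\frac{75}{16}<0.773$. Indeed, $1+\Delta$ is the hyperbolic disc of this radius about $\sqrt3$ in the right half-plane, whose metric $|dv|/\operatorname{Re}v$ dominates $|d\ln v|$.

Let $\|\psi\|<0.99$ and $\ell=(3/4\pi)\ln N$. We have $\operatorname{Im}\operatorname{gd}\pi(x+i/3)=\operatorname{artanh}[\sin(\pi/3)/\cosh\pi x]$, and the other factors of $b^{\pm1}$ are bounded on $\Gamma_\pm$. Hence $|b^{\pm1}|\le Ce^{-cN^{1/4}}$ on $\Gamma_\pm$ for $|\operatorname{Re}u|\le\ell$.

For $|\operatorname{Re}u|\ge\ell$, expand the first three terms of Eq. (S3) at infinity. Each of $b$ on $\Gamma_+$ and $1/b$ on $\Gamma_-$ takes the form

$$\exp(-\tau e^{\pm i\pi/6}+\varphi),\qquad\tau=2Ne^{-\pi|\operatorname{Re}u|},\qquad|\varphi|\le\|\psi\|+O(1/\ln N)\le1 .$$

By properties 1 and 2, $b^{\pm1}\in\Delta$ on all of $\Gamma_\pm$.

Next we bound $g=R(\cdot\pm2i/3)$. Cauchy–Schwarz and Plancherel give $\|g\|_1^2\le\|\hat g\|_2\|\hat g'\|_2$, where $\hat g=e^{2k/3}/(1+e^{|k|})$ up to reflection.

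- For $k>0$, $\int_0^\infty\hat g^2=\frac12+\frac13(\frac\pi{\sqrt3}-\ln2)<0.874$ and $|\hat g'|\le\hat g/3$.
- For $k<0$, $\hat g\le\frac12e^{-7|k|/6}$ and $|\hat g'|\le\frac{17}{24}e^{-7|k|/6}$.

Thus $\|\hat g\|_2^2<0.99$ and $\|\hat g'\|_2^2<0.313$, which gives $\|g\|_1<3/4$.

A common constant can be subtracted from $\Lambda_\pm$ without changing Eq. (S4). By property 3 and the maximum principle, its right side is bounded by $(\frac12+\frac34)\,0.773<0.97$. It also vanishes at infinity, because $\Lambda_\pm\to\ln2$.

By F1 there is a unique solution $\psi$ in the ball, holomorphic in $(z,\eta)$. The $\Lambda_\pm$ are bounded, and negligible for $|\operatorname{Re}v|<\ell$. Therefore $\psi(u)=O(1/\ln N)$ for bounded $u$.

*Return to the Bethe equations.* Let $z$ and $\eta$ be real. By uniqueness, $Z$ is real on the real axis. For $f$ holomorphic in the strip with integrable derivative, the argument principle gives

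$$\sum_{1+b=0}f=\frac1{2\pi}\int_{\mathbb R}fZ'+\frac1{2\pi i}\Big[\int_{\Gamma_+}f'\Lambda_+-\int_{\Gamma_-}f'\Lambda_-\Big].\tag{S5}$$

Taking $f=1$ gives $M$ zeros in case (a) and $M+1$ in case (b). The real function $Z$ passes through exactly that many quantized values. All zeros are therefore real and simple, with consecutive quantum numbers and $Z'>0$.

Take $f=\theta_2(u-\cdot)$, and compare Eq. (S5) with the result of applying $1+a_2*$ to Eqs. (S3) and (S4). Using Eq. (S1), we find

$$Z(u)=N\theta_1(u)+\theta_1(u-z)+\theta_2(u-\eta)-\sum_{1+b(\lambda)=0}\theta_2(u-\lambda).$$

In case (a), the zeros solve Eq. (1). In case (b), if $\eta$ is itself a zero, the other $M$ zeros solve Eq. (1). By F3 they give an eigenvalue. Taking $f=\theta_1$ evaluates it:

$$\mathcal E=\chi(z)-\operatorname{gd}(\pi\eta)-\pi M-i\int_{\Gamma_+}s\Lambda_++i\int_{\Gamma_-}s\Lambda_- .\tag{S6}$$

This expression is holomorphic on the whole parameter domain, and its two integrals are $O(e^{-\pi\ell})=O(N^{-3/4})$.

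*Conclusion.* In case (a), $\det(e^{i\mathcal E}-U)$ is holomorphic and vanishes for real $z$, so it vanishes identically. This proves (a).

In case (b), the condition $1+b(\eta)=0$ reads $\eta-w=e^{iY}$ with

$$Y=N\operatorname{gd}(\pi\eta)+\psi(\eta)+\pi(M+\tfrac12)-i\ln\big[(\eta-w)\coth\tfrac\pi2(\eta-w)\big].$$

Conditions (i) and (ii) of Lemma 2 hold with

$$p=\operatorname{gd}(\pi\,\cdot),\qquad x=\xi(t)=x_n,\qquad\beta(t)=-\ln[t\cot(\pi t/2)].$$

For real $z$, the function $\eta\mapsto Z(\eta)$ is real. It takes the values $\pi(2n-M)$ and $\pi(2n+2-M)$ in the interval required by (iii), and these solutions are $|n\rangle$ and $|n+1\rangle$. Since $\beta(0)=\ln(\pi/2)$, Lemma 2 gives Eq. (2) and the splitting. ∎

## S4. Proof of Theorem 2

*Notation.* On $C[A,B]$, $\|K\|\le\frac2\pi\arctan\frac{B-A}2<1$. Hence $1+K$ is invertible there. It is also invertible on the bounded holomorphic functions in $|\operatorname{Im}u|<1/4$, which is our Banach space in this section.

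By Eq. (S1), $\sigma=s+R*(\sigma1_{\mathbb R\setminus[A,B]})$, and iteration gives $\sigma\ge s>0$. Put $p=\theta_1-\int_A^B\theta_2(\cdot-v)\sigma(v)\,dv$, so that $p'=2\pi\sigma$.

Choose an integer $r\equiv N+M\pmod 2$ with $\pi r=Np(A)+O(1)$. Write

$$Z=Np+\psi+\Theta,\qquad\Theta(u)=\theta_1(u-z)=i\ln(u-w)-i\ln(w+i-u).$$

Equation (1) becomes $F=u-w-e^{iY}=0$, where

$$Y=Np+\psi-i\ln(w+i-u)-\pi r .$$

Define the bounded constants

$$c_A=\frac{Np(A)}{2\pi}-\frac{r-1}2,\qquad c_B=M+1+\frac{r-1}2-\frac{Np(B)}{2\pi},$$

and the approximate solution

$$\psi_0(\cdot;w,\eta)=(1+K)^{-1}\big[\theta_2(\cdot-\eta)-c_A\theta_2(\cdot-A)-c_B\theta_2(\cdot-B)-K\Theta\big].$$

Integrals of $\Theta$ pass above $w$. The function $\psi_0$ is bounded, continuous in $w$, and Lipschitz in $\eta$, uniformly in $N$ for $A\le\operatorname{Re}w\le B$.

*Exact solution.* Fix $n$ and $t$. Let $\psi_t=\psi_0(\cdot;x_n+it,x_n)$, and let $Y_t$ be $Y$ evaluated with $\psi=\psi_t$ and $w=x_n+it$. Define real points $x_-$, $\xi(t)$, and $x_+$ by

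$$\operatorname{Re}Y_t=0,\qquad 2\pi n+\tfrac{3\pi}2,\qquad\pi(2M+1),$$

respectively. They lie within $O(1/N)$ of $A$, $x_n$, and $B$.

Let $\|\psi-\psi_t\|<1/4$, $|\eta-x_n|<2\delta$, and $|w-\xi(t)-it|<2/\nu$, where $\nu=Np'(x_n)$. Since $0\le n<M$, the point $w$ is at least $[3\pi/2-2-o(1)]/\nu$ from both vertical sides. Lemma 1 therefore applies and gives $M+1$ zeros.

In Eq. (S2), move $(x_-,x_+,w)$ to $(A,B,x_n+it)$. This costs $O(N^{-1}\ln N)$, because the derivative of the right side with respect to $x_\pm$ is bounded apart from an integrable logarithm. Integrating the term $Np$ by parts gives

$$\sum_{\rm zeros}f=N\!\int_A^B\!f\sigma+c_Af(A)+c_Bf(B)-\frac1{2\pi}\int_A^B\!f'(\psi+\Theta)+o(1).\tag{S7}$$

Self-consistency requires $\psi=\mathcal T\psi$, where

$$(\mathcal T\psi)(u)=N\!\int_A^B\!\theta_2(u-v)\sigma(v)\,dv+\theta_2(u-\eta)-\sum_{\rm zeros}\theta_2(u-\lambda).$$

The map $\mathcal T$ is holomorphic, since the sum is a contour integral around a fixed rectangle. By Eq. (S7),

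$$(1+K)^{-1}(\mathcal T\psi+K\psi)=\psi_0(\cdot;x_n+it,\eta)+o(1).$$

For small $\delta$, the right side lies within $1/8$ of $\psi_t$. By F1 there is a unique fixed point $\psi=\psi_0+o(1)$, holomorphic in $(\eta,w)$. By uniqueness, the solutions for neighboring $t$ agree on overlaps.

Define $\mathcal E=\sum_{\rm zeros}\theta_1-\theta_1(\eta)-\pi M$. Equation (S7) and the symmetry of $K$ give

$$\mathcal E=\text{const}-p(\eta)-\int_A^B\sigma\Theta+o(1).$$

Cauchy's estimate then gives $\partial_\eta\mathcal E=-p'+o(1)$. Conditions (i) and (ii) of Lemma 2 follow, with $\beta(t)=\operatorname{Im}Y_t(\xi(t))$.

*Identification of the levels.* For real $z$ and $\eta$, uniqueness makes $Z$ real. Between $x_-$ and $x_+$, the function $Z-\pi r=Y+i\ln(u-w)$ passes through $0,2\pi,\dots,2\pi M$. These points exhaust the $M+1$ zeros, and $Z'>0$ at each.

The real function $\eta\mapsto Z(\eta)-\pi r$ takes the values $2\pi n$ and $2\pi(n+1)$ in the interval required by (iii). At either value, removing $\eta$ from the zeros leaves a solution of Eq. (1), and F3 applies. Lemma 2 now gives the EPs.

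Finally, let $\operatorname{Re}w$ lie in a compact subset of $(A,B)$, with $-\frac12\le\operatorname{Im}w\le\frac\delta2$. Repeat the construction around $\psi_0(\cdot;w,B)$, with $\eta$ near $B$. There $Y+i\ln(\eta-w)$ has $\eta$-derivative $Np'+O(1)$, so it takes the value $2\pi M$ at a single simple point $\eta(w)$. Then $e^{i\mathcal E(\eta(w),w)}$ is holomorphic. It is the eigenvalue of $|M\rangle$ for real $z$, and hence an eigenvalue throughout. ∎

## S5. The first-order line

Equation (4) defines $\varepsilon$ for $|\operatorname{Im}\lambda|<1$. Strings of length $n\ge2$ have zero-temperature dressed energies $(n-1)h+a_{n-1}*(\varepsilon1_{\lambda>B})$. Their real parts are at least $h$ for $|\operatorname{Im}\lambda|<1/2$, so they drop out of the continued TBA equation as $T\to0$.

*Solution.* The derivative $\rho(x)=\varepsilon'(B+x)$ satisfies

$$\rho(x)=2\pi De^{-\pi(B+x)}+\int_0^\infty R(x-x')\rho(x')\,dx'.\tag{S8}$$

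Iteration shows that $\rho>0$, and Eq. (4) gives $\varepsilon(\infty)=h$. Following Ref. [9], factorize $1-\hat R=1/[W(k)W(-k)]$ with

$$W(k)=\frac{\sqrt{2\pi}\,(-ik/2\pi e)^{-ik/2\pi}}{\Gamma(\frac12-ik/2\pi)},\qquad W(0)=\sqrt2,\quad W(i\pi)=\sqrt{\pi/e},\quad W(\infty)=1 .$$

Then

$$\int_0^\infty e^{ikx}\rho\,dx=2\pi De^{-\pi B}\,\frac{W(i\pi)W(k)}{\pi-ik}.$$

Setting $k=0$ gives $h=\sqrt{2\pi/e}\;2De^{-\pi B}$, that is, $\operatorname{Re}w-B=\pi^{-1}\ln(h/h_c)$. Hence $\varepsilon(B+u)=h\Phi(u)$ with

$$\Phi(u)=\frac12-\sqrt{\frac e{2\pi}}\,e^{-\pi u}+\frac1{2\sqrt2}\int\frac{W(k)\,e^{-iku}\,dk}{(1+e^{|k|})(\pi-ik)(0^+-ik)} .\tag{S9}$$

The last term equals $R*\Phi_+$, where $\Phi_+=\Phi1_{x>0}$ and $0\le\Phi_+<1$. The limit $k\to\infty$ gives $\Phi'(0)=\pi/\sqrt2$.

*The range $0\le y<1/2$.* Here $\operatorname{Re}s(x+iy)>0$, and so $\operatorname{Re}R(x+iy)>0$. By Eq. (S8), $\operatorname{Re}\Phi(x+iy)$ increases strictly with $x$, from $-\infty$ to $1$. It has a unique zero $x_c(y)$, which is smooth in $y$ with $x_c(0)=0$. This defines

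$$h_*=h_c\,e^{\pi x_c}.$$

At the zero, Eq. (S9) reads

$$\frac{T_K\sin\alpha}{h_*}=\frac12+\operatorname{Re}(R*\Phi_+).$$

The last term is positive, so $h_*<2T_K\sin\alpha$. As $\alpha\to\pi$, this forces $x_c\to-\infty$. The last term then vanishes, and $h_*\simeq2T_K\sin\alpha$.

*The range $1/2\le y<1$.* The exponential term in Eq. (S9) now has nonnegative real part. We also have

$$R(x+iy)=a_1\big(x+i(y-\tfrac12)\big)-R\big(x+i(y-1)\big).$$

Both kernels on the right have positive real part, and the second has integral $1/2$. Therefore $\operatorname{Re}(R*\Phi_+)>-1/2$, and $\operatorname{Re}\Phi>0$.

*Magnetization.* Since $dB/dh=-1/\pi h$, we have $\partial_h\varepsilon=\Phi+\Phi'/\pi$. By Eq. (5), this quantity at $w$ is the magnetization jump. Its real part on the line is $\operatorname{Re}\Phi'/\pi$, which tends to $1/\sqrt2$ as $y\to0$ and to $1/2$ as $y\to1/2$.

Near $w=B$ we have $s(\lambda-z)\simeq i/[2\pi(\lambda-w)]$ and $\partial_h\varepsilon(B)=1/\sqrt2$. Thus

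$$m=\int_B^\infty s(\lambda-z)\,\partial_h\varepsilon(\lambda)\,d\lambda\simeq-\frac{i}{2\sqrt2\,\pi}\ln(B-w).$$

Substituting $\pi(B-w)=\ln(h_c/h)-i(\alpha-\pi/2)$ and differentiating gives Eq. (6).
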